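# Sorting Only What the Mesh Leaves Open: An Optimal Contour Tree Algorithm

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $f$ be a piecewise linear function on a simply connected mesh with $N$ faces and $t$ critical points. Raichel and Seshadhri compute its contour tree in $O(\sum_p |p|\log|p|+t\alpha(t)+N)$ time, where $p$ ranges over a path decomposition of the tree. This pays for sorting each path from scratch, although the edges of the mesh may reveal much of the order.

We give an algorithm that runs in $O(N+\log\tau)$ time, where $\tau$ is the number of contour trees consistent with the mesh and the uphill direction of each edge. Up to the cost of reading the input, this is optimal for every mesh and every choice of directions. The algorithm is deterministic for terrains and Las Vegas in all dimensions. With an additional inverse Ackermann term, it is deterministic in all dimensions.

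A refined form of our bound never exceeds that of Raichel and Seshadhri, and can be smaller by a factor of $\log t$. It remains optimal against algorithms that are told in advance which critical points lie on each path of a heavy path decomposition.

## 1 Introduction

A scalar field is usually stored as a piecewise linear function $f$ on a simplicial mesh $\mathbb M$. We call $f(x)$ the *height* of $x$, and a connected component of a level set a *contour*. As the level falls, contours appear, merge, split and vanish. These changes occur at the critical points, which are the nodes of the *contour tree* $T$. Its arcs are the families of contours that run between them.

Let $N$ be the number of faces, $t$ the number of critical points, and $s$ the sum of their Morse degrees. Under the customary assumption of bounded Morse degrees, $s=O(t)$. Chiang et al. [CLLR05] compute $T$ in $O(N+t\log t)$ time. Raichel and Seshadhri [RS14] avoid sorting all the critical points, and obtain the running time

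$$O\Big(\sum_{p\in P_{RS}}|p|\log|p|+t\alpha(t)+N\Big). \tag{1}$$

Here $\alpha$ is the inverse Ackermann function, and $P_{RS}$ is a partition of $T$ into monotone paths that is determined by their algorithm.

Bound (1) charges each path the full price of sorting it. Yet $O(N)$ comparisons reveal the direction of every mesh edge, and two critical points joined by a monotone edge path need no further comparison. Picture a trail that descends a hillside past many small pits and peaks. The contour tree is one long path with leaves attached, and the trail already lists its saddles in order. On a general mesh, the edges give only part of the order. How much sorting remains?

Call a function on $\mathbb M$ *aligned* with $f$ if every edge has the same higher end under both functions. Aligned functions have the same critical points. Let $\tau$ be the number of distinct contour trees, labeled by mesh vertices, of the functions aligned with $f$.

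**Theorem 1.1.** *The contour tree can be computed*

1. *deterministically in $O(N+\log\tau)$ time if the 1-skeleton of $\mathbb M$ is planar, as it is for terrains;*
2. *by a Las Vegas algorithm in $O(N+\log\tau)$ expected time on every mesh;*
3. *deterministically in $O(N+\log\tau+s\alpha(t))$ time on every mesh.*

*Every algebraic decision tree that is correct on all functions aligned with $f$ has depth $\Omega(\log\tau)$.*

### 1.1 A bound for each input, and its optimality

We derive Theorem 1.1 from an explicit bound for the individual input. Root $T$ at a local maximum $r$, say the first one in the input. Write $T_w$ for the subtree of $w$, and $T[u,v]$ for the path between $u$ and $v$. Every node counts as its own ancestor.

**Definition 1.2.** A *chord* is a pair of nodes joined by a monotone path of mesh edges. Its *span* is the path between them in $T$.

Let $w\ne r$ have parent $v$. A chord *closes at* $w$ if its span contains the arc $wv$ but not the arc from $v$ to its parent. Its *inner end* is the end in $T_w$. The *anchor* $z_w$ is the nearest common ancestor of the inner ends of all chords that close at $w$. The *slack* $\lambda_w$ is the number of nodes on $T[z_w,w]$. Set

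$$\Phi(f)=\sum_{w\ne r}\log\lambda_w .$$

Section 2 shows that some chord closes at every $w\neq r$, and that spans are monotone. So $\lambda_w$ is at most the length $\ell_w$ of the longest monotone path through $w$, which is the parameter of [RS14, Theorem 1.1]. If $w$ and its parent form a chord, then $\lambda_w=1$, however large $\ell_w$ is.

**Theorem 1.3.** *All three running times in Theorem 1.1 hold with $\Phi(f)$ in place of $\log\tau$.*

The lower bound of [RS14] uses specially built terrains. Ours uses the given mesh.

**Theorem 1.4.** *For every input $f$, there are a partition $P$ of the nodes of $T$ into monotone paths and a family $\mathbf F\ni f$ of functions aligned with $f$ such that:*

1. *their contour trees are distinct, and each arises from $T$ by permuting nodes within the paths of $P$;*
2. *$\Phi(g)\le 3\log|\mathbf F|+27t$ for every $g\in\mathbf F$.*

*Every algebraic decision tree that is correct on $\mathbf F$ has average depth $\Omega(\log|\mathbf F|)$ over $\mathbf F$.*

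By averaging, the lower bound also applies to Las Vegas algorithms. It holds even if the mesh, the edge directions, the node sets of the paths and all arcs between paths are supplied for free. Theorem 1.1 follows, since $|\mathbf F|\le\tau$, and a decision tree for all aligned functions needs $\tau$ leaves.

Finally, we compare with (1) input by input.

**Theorem 1.5.** *Under the assumptions of [RS14], every run of their algorithm that starts at $r$ satisfies*
$$\Phi(f)=O\Big(t+\sum_{p\in P_{RS}}|p|\log|p|\Big).$$
*There are terrains with $N=O(t)$ on which $\Phi(f)=0$, while every run of their algorithm has $\sum_{p\in P_{RS}}|p|\log|p|=\Omega(t\log t)$.*

Our results have two limitations. We do not remove the inverse Ackermann term deterministically for nonplanar meshes. It comes only from two spanning tree computations, where it may count comparisons as well as time. Also, unlike [RS14], we do not confine comparisons to nodes on a common monotone path.

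### 1.2 Previous work

Carr, Snoeyink and Axen [CSA03] compute contour trees in all dimensions by merging the join and split trees. Chiang et al. [CLLR05] use monotone paths so that only critical points need sorting. Our closest predecessor is [RS14]. We take three ideas from it: partitioning by rain that alternates in direction, building each piece from its leaves with mergeable heaps, and analyzing the heaps through heavy paths [ST83].

Berendsohn [Ber26] computes the Cartesian tree, or augmented join tree, of a graph $G$ with $m$ edges in deterministic $O(m+\log|\mathcal E(G)|)$ time. Here $\mathcal E(G)$ is the set of all Cartesian trees of $G$. His algorithm uses a spanning tree reduction due to Zhu and Mutchler [ZM94], as does ours. This bound ignores edge directions and is $\Theta(N\log N)$ on the terrains of Theorem 1.5. Moreover, a join tree can require much more sorting than the contour tree [RS14]. Corollary 8.3 gives our result for Cartesian trees.

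Our analysis also draws on sorting under partial information. Delaying the insertion of an item until its known predecessors are gone is the idea of topological heapsort [HHI+25]. The volume argument in Lemma 8.2 goes back to Cardinal et al. [CFJ+10], and we use it in the form given in [HHI+25, HRR25]. Our heap adds melding to the bucket scheme of van der Hoog, Rotenberg and Rutschmann [HRR25]. Haeupler et al. [HHRT26] prove that several working-set measures for a single heap are equivalent. Lemmas 6.3 and 7.1 are statements of that kind for heaps melded along a tree.

The main new steps are the computation of all anchors before $T$ is known, and the proof that their slacks can be realized by reordering $T$ on the same mesh.

## 2 Contour tree basics

The mesh $\mathbb M$ is a finite, simply connected simplicial complex with at least one edge, given with its face incidences. The function $f$ is linear on faces and has distinct values at vertices. We work on a word RAM and access heights only by comparisons. Logarithms are binary.

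The *upper link* of a vertex $v$ is the graph on its higher neighbors in which $xy$ is an edge when $vxy$ is a triangle. The *lower link* is symmetric. The *Morse degree* of $v$ is the total number of components of the two links. A vertex is *regular* if both links are nonempty and connected, and *critical* otherwise. Let $C$ be the set of critical vertices, which we call *nodes*. Everything below also holds if $C$ is a prescribed superset of the critical vertices, with $t$ and $s$ counted over $C$.

Collapsing each contour to a point gives a topological tree. The contour tree $T$ is this tree with node set $C$. Its arcs are monotone, and we direct them downward. We use two standard facts (see [CSA03] and [RS14, §2 and §4]).

- **(a)** Every descending mesh edge maps to a descending path in the tree.
- **(b)** Every direction in which the tree leaves a vertex $v$ is taken by some mesh edge at $v$. Edges to the same link component take the same direction.

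In [RS14], each boundary component is flat and counts as one extremum. Such inputs are handled by identifying its vertices in the 1-skeleton, which preserves (a), (b) and planarity.

For vertices $x,y$, write $x\succeq y$ if the tree has a descending path from $x$ to $y$. Write $x\rightsquigarrow y$ if the mesh has a descending edge path from $x$ to $y$. Both paths may be trivial. By (a), $x\rightsquigarrow y$ implies $x\succeq y$. We write arcs and chords with the higher end first.

A set of nodes is *up-closed* if, whenever it contains the lower end of an arc, it contains the upper end. *Down-closed* is symmetric. We freely use the mirror image of a statement, obtained by exchanging up and down.

### 2.1 Which trees are contour trees?

The chords depend only on the edge directions. They determine which contour trees can occur.

**Definition 2.1.** A directed tree $T'$ on $C$ *fits* if:

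- **(F1)** for every chord $(u,v)$, the path $T'[u,v]$ is directed from $u$ to $v$;
- **(F2)** for every node $v$ and every arc at $v$, some chord with an end at $v$ has that arc in its span in $T'$.

The tree $T$ fits. Fact (a) gives (F1). For (F2), take the edge supplied by (b) and extend it monotonically until it reaches a node. Applying (F2) at the parent of $w$ gives a chord that closes at $w$.

**Lemma 2.2.** *Let $T'$ fit. Let $E$ be a set of chords such that every arc $(w,v)$ lies in the span of some $(x,v)\in E$. Then $T'$ and the graph $(C,E)$ induce the same components on every up-closed set $X$.*

*Proof.* A chord with both ends in $X$ has its span in $X$, by (F1). For the converse, use induction on $|X|$. Choose $v\in X$ with no arc leading down into $X$, so that $X-v$ is up-closed. For each arc $(w,v)$, take the corresponding chord $(x,v)\in E$. The path $T'[x,w]$ lies in $X-v$. By induction, $E$ connects $w$ to $x$ there, and hence to $v$ in $X$. ∎

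**Lemma 2.3.** *Let $T'$ fit. Some function $g$ aligned with $f$ decreases along all arcs of $T'$, and $T'$ is the contour tree of every such $g$.*

*Proof.* The union of the arcs of $T'$ and the descending mesh edges is acyclic. Indeed, a cycle would have to use an arc, so it would break into arcs and chords. By (F1), this would give a closed directed walk in $T'$. A topological order of the union defines $g$.

Let $T''$ be the contour tree of any such $g$. It also fits. Apply Lemma 2.2 and its mirror image with $E$ the set of all chords. This shows that $T'$ and $T''$ induce the same components on every superlevel set and every sublevel set of $g$ in $C$.

The leaf removal argument of [CSA03] now gives $T'=T''$. The up-degree of $v$ is the number of components of $\{g>g(v)\}$ that $v$ joins, and the down-degree is symmetric. So the degrees agree in the two trees. Take a leaf $v$, say with a downward arc. In both trees, its neighbor is the first node that becomes connected to $v$ as the superlevel set grows. Deleting $v$ does not affect connectivity among the other nodes, so we can continue by induction. ∎

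## 3 A tour of the algorithm

The algorithm first computes, for each $w\ne r$, a *ticket* consisting of the anchor $z_w$ and the parent of $w$. We call the parent the *destination* of the ticket. At this stage we do not know which node $w$ owns which ticket. Matching tickets to owners is the same as constructing $T$.

**Finding the tickets.** There may be quadratically many chords, but one chord per mesh edge suffices. From these we extract two spanning trees, which tell us the lowest and highest nodes on any path of the unknown tree $T$ (§4). This lets us split $T$ into pieces on which height changes monotonically toward the root. It also lets us find the anchors (§5). Apart from the spanning trees, all this takes linear time.

**Finding the owners.** We process each piece from its leaves (§6). A ticket enters a heap when its anchor is processed. Each node melds the heaps of its children and extracts one ticket, which turns out to be its own. The ticket of $w$ is present for $\lambda_w$ steps, and its amortized cost is $O(1+\log\lambda_w)$.

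**The lower bound.** If $\lambda_w$ is large, then no chord stops the parent of $w$ from sliding far toward $z_w$, carrying its side branches along. Counting such rearrangements on heavy paths gives the family $\mathbf F$ (§8).

## 4 Short chords and two spanning trees

**Lemma 4.1.** *Every vertex $x$ has a node $x^+\rightsquigarrow x$ such that $u\succeq x^+$ for all nodes $u\rightsquigarrow x$. All the nodes $x^+$ can be found in $O(N)$ time.*

*Proof.* If $x\in C$, take $x^+=x$. Treat the other vertices in a topological order of the descending edges. For such an $x$, let $z$ be the lowest of the nodes $y^+$, over all $y$ in the upper link of $x$. We claim that $y^+\succeq z$ for all these $y$.

The link is connected, so it suffices to pass the claim from $y$ to a neighbor $y_1$ in the link. If $y_1\rightsquigarrow y$, then $y_1^+\succeq y^+\succeq z$. If $y\rightsquigarrow y_1$, then $y^+\succeq y_1^+$. In this case both $y_1^+$ and $z$ lie on the descending tree path from $y^+$ to $x$. Since $z$ is no higher than $y_1^+$, we get $y_1^+\succeq z$.

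Every descending edge path from a node to $x$ passes through the upper link. So $x^+=z$ has the required property. ∎

Define $x^-$ symmetrically. Let $D$ consist of the chords $(x^+,y^-)$, one for each mesh edge descending from $x$ to $y$.

**Lemma 4.2.** *The anchor $z_w$ is the nearest common ancestor of the inner ends of the chords in $D$ that close at $w$.*

*Proof.* Let $(u,v)$ be any chord that closes at $w$. Choose a value $h$, not a vertex height, between the heights of $w$ and its parent. A descending edge path from $u$ to $v$ has an edge $xy$ with $f(x)>h>f(y)$. Then $u\succeq x^+\succeq y^-\succeq v$, so the span of $(x^+,y^-)$ is a subpath of $T[u,v]$. It crosses height $h$, so it contains the parent arc of $w$.

This chord of $D$ therefore closes at $w$, and its inner end is an ancestor of the inner end of $(u,v)$. Thus chords outside $D$ do not affect the nearest common ancestor. ∎

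For each node $v$ and each component of its upper link, choose a vertex $x$ in that component. The chords $(x^+,v)$ form a graph $G^+\subseteq D$ on $C$ with at most $s$ edges. By (b), Lemma 2.2 applies to $G^+$. In particular, $G^+$ is connected.

Weight each chord by the height of its lower end, and let $S^+$ be a maximum spanning tree of $G^+$. Define $G^-$ and $S^-$ by the mirrored construction.

**Lemma 4.3.** *The tree $S^+$ has the following properties.*

1. *Every arc $(w,v)$ of $T$ lies in the span of exactly one chord of $S^+$ with lower end $v$. We call this chord the representative of the arc.*
2. *The trees $S^+$ and $T$ induce the same components on every up-closed set.*
3. *The paths $S^+[u,v]$ and $T[u,v]$ have the same lowest node.*
4. *If $(w,v)$ is an arc and $u\succeq w$, then the last edge of $S^+[u,v]$ is the representative of $(w,v)$.*

*Proof.* For every $h$, the edges of weight at least $h$ give the same components in a graph and in its maximum spanning tree. So $S^+$, $G^+$ and $T$ induce the same components on every superlevel set. Hence $S^+$ joins $v$ to the same components of $\{f>f(v)\}$ as $T$ does. Both trees use one edge per component, which proves (1).

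Lemma 2.2 now gives (2). For (3), both lowest nodes have height equal to the largest $h$ for which $u$ and $v$ are connected in $\{f\ge h\}$.

For (4), let $(x,v)$ be the representative. The set $\{y\in C:y\succeq w\}$ is up-closed and connected in $T$. It contains $u$ and $x$ but not $v$. By (2), $S^+[u,x]$ avoids $v$. ∎

**Lemma 4.4.** *Given $G^\pm$, the trees $S^\pm$ can be computed in $O(s)$ expected time, or deterministically in $O(s\alpha(t))$ time. If the 1-skeleton is planar, they can be computed deterministically in $O(s)$ time.*

*Proof.* The first two bounds are those of the minimum spanning tree algorithms in [KKT95] and [Cha00]. For the last, contract each vertex $x\notin C$ into a higher neighbor $y$ with $y^+=x^+$. This exhibits $G^+$ as a minor of the 1-skeleton, and the same holds for $G^-$. Minimum spanning trees of planar graphs take deterministic linear time [CT76]. ∎

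All remaining steps are deterministic.

## 5 Raining without cutting

Call a node $w\ne r$ *rising* if it is higher than its parent, and *falling* otherwise. A *piece* is a maximal connected set of nodes of one type. Its *head* is its node nearest to $r$, and its *base* is the parent of the head. Its *child pieces* are the pieces whose bases it contains.

This is the partition produced by the alternating rain of [RS14]. We compute it from $S^\pm$ without cutting any faces. We describe everything for a rising piece $U$ with head $w_0$ and base $b$. Falling pieces are mirrored.

### 5.1 Finding the pieces

Every upward arc at a rising node leads to a rising child. So rising pieces are up-closed, and falling pieces are down-closed. The base $b$ is falling, so $B=\{y\in C:b\succeq y\}$ lies in the piece of $b$. In the mirrored case $b$ may be the maximum $r$, and then $B=\{r\}$.

Let $W$ be the set of nodes reachable from $U$ by descending in $T$. It is the disjoint union of $U$, the child pieces of $U$, and $B$. For $y\in W$, let $\operatorname{exit}(y)$ be the highest node on $T[y,b]$. Thus

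$$\operatorname{exit}(y)=\begin{cases}y&\text{if }y\in U,\\ \text{the base of the piece of }y&\text{if }y\text{ is in a child piece},\\ b&\text{if }y\in B.\end{cases}$$

A descending path from $u\in U$ to $y$ follows parent arcs exactly as far as $\operatorname{exit}(y)$. It cannot continue from $b$ to the parent of $b$, which is higher. This gives the following observation.

**Observation 5.1.** Let $w\in U$ have parent $v$. A chord $(u,y)$ closes at $w$ if and only if $u\succeq w$ and $\operatorname{exit}(y)=v$. Its inner end is then $u\in U$. In particular, $z_w\in U$.

Root $S^-$ at $r$, and let $\pi(y)$ be the parent of $y$ in that tree.

**Claim 5.2.** *If $y\in W\setminus B$, then $\pi(y)\in W$, and $\operatorname{exit}(y)$ is the higher of $y$ and $\operatorname{exit}(\pi(y))$.*

*Proof.* Both $W$ and $Y=C\setminus T_{w_0}$ are down-closed and connected in $T$. By the mirror image of Lemma 4.3(2), they are connected in $S^-$. The set $Y$ contains $b$ and $r$ but not $y$. Hence $S^-[y,b]$ and $S^-[y,r]$ begin with the same edge, which leads to $\pi(y)$. Since $y,b\in W$, we get $\pi(y)\in W$. The recurrence follows from the mirror image of Lemma 4.3(3). ∎

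The following procedure takes the base $b$ and any node $y_0$ of the piece. Initially only $r$ is *finished*, and we queue a mirrored call with arguments $(r,y)$ for each chord $(r,y)\in S^-$.

> **survey$(b,y_0)$**
>
> 1. Evaluate $\operatorname{exit}(y)$ on demand. Return $b$ if $y$ is finished. Otherwise use Claim 5.2, and store the answer for the rest of this call.
> 2. Search $D$ from $y_0$. From a reached node $u$, follow every chord $(x,u)$. Follow a chord $(u,y)$ if $y$ is unfinished and $\operatorname{exit}(y)=y$.
> 3. For each reached $u$ and each $(u,y)\in D$ with $\operatorname{exit}(y)\ne u$, record the pair $(u,\operatorname{exit}(y))$.
> 4. For each reached $u$ and each $(u,y)\in S^-$ with $\operatorname{exit}(y)=u$, queue a mirrored call with arguments $(u,y)$.
> 5. Mark all reached nodes as finished.

**Lemma 5.3.** *There is one call for each piece, and it reaches exactly that piece. The calls take $O(N)$ time in total.*

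*Proof.* Use induction on the calls. When $U$ is surveyed, the nodes of $B$ are finished and no node of $T_{w_0}$ is. So Step 1 is correct on $W$.

Step 2 follows precisely the chords of $D$ with both ends in $U$. It reaches all of $U$, because $U$ is connected in $S^+\subseteq D$ by Lemma 4.3(2).

Each downward arc at $u\in U$ has one representative $(u,y)\in S^-$. We have $\operatorname{exit}(y)=u$ exactly when that arc enters a child piece, and then $y$ lies in that piece. So Step 4 queues each child piece once. The initial calls are correct for the same reason.

Each chord is examined a constant number of times from each end. An exit value is stored for a node in at most two calls, those for its own piece and for the parent piece. ∎

### 5.2 Finding the tickets

We use the linear time algorithm for offline path minima.

**Theorem 5.4** (Komlós [Kom85], King [Kin97], Hagerup [Hag09]). *Given an edge-weighted tree on $n$ vertices and $m$ pairs of distinct vertices, a lightest edge on each of the $m$ paths can be found deterministically in $O(n+m)$ time on a word RAM, accessing weights only by comparisons.*

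**Lemma 5.5.** *Given $S^\pm$, the tickets of all pieces can be computed in $O(N)$ time.*

*Proof.* Consider the pairs $(u,v)$ recorded for rising pieces. For each, find the last edge $(x,v)$ of $S^+[u,v]$. One depth-first search of $S^+$ does this for all pairs. When the search visits $u$, the node $x$ is the successor of $v$ on the stack if $v$ is on the stack, and the parent of $v$ in the search otherwise.

Group the pairs by this edge. By Observation 5.1 and Lemma 4.3(4), there is one group for each rising node $w$. Its edge $(x,v)$ represents the parent arc of $w$, so $v$ is the destination. The first entries $u$ of its pairs are the inner ends of the chords of $D$ that close at $w$. The node $x$ is one of them.

Within a rising piece, the nearest common ancestor of $x$ and $u$ is the lowest node of $T[x,u]$. By Lemma 4.3(3) and Theorem 5.4, we can find this node for all pairs in $O(N)$ time. The answers in one group all lie on $T[x,w]$. The lowest of them is the nearest common ancestor of all the inner ends, which is $z_w$ by Lemma 4.2. ∎

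## 6 Growing a piece from its anchors

Fix a rising piece $U$. In this section, children and subtrees are taken within $U$. Let $\sigma(u)$ be the size of the subtree of $u$. One child with the largest subtree is *heavy*, and the other children are *light*. The arcs to heavy children partition $U$ into *heavy paths*. Set

$$\omega(u)=1+\sum_{c\text{ a light child of }u}\sigma(c).$$

The subtree of the parent of a light child $c$ has size more than $2\sigma(c)$. So the light children with $2^i\le\sigma(c)<2^{i+1}$ have disjoint subtrees, and there are at most $|U|/2^i$ of them. It follows that

$$\sum_{c\text{ light}}\sqrt{\sigma(c)}\le |U|\sum_{i\ge0}2^{(1-i)/2}\le5|U|,\qquad \sum_{u\in U}\sqrt{\omega(u)}\le6|U|. \tag{2}$$

### 6.1 The data structure

The key of a ticket is the height of its destination. Each node $u$ has a *cell*, which holds the tickets anchored at $u$ in decreasing order. The key of a cell is that of its first remaining ticket, or $-\infty$ if it is empty. Cells are never deleted.

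A *tournament of rank $j$* is a perfect binary tree over $2^j$ cells, in which every vertex stores the best cell below it. A *heap* has a list of queues, one for each rank up to its largest. Between operations, queue $j$ holds at most two tournaments of rank $j$, in order of arrival. It also stores a pointer to the best cell among all ranks at least $j$. There are two operations.

**Extract.** Remove the first ticket of the best cell. If that cell is in a tournament of rank $j$, update the path to the root of the tournament, and then the pointers at ranks $j,\dots,0$. This takes $O(j+1)$ time.

**Absorb.** To meld a *guest* heap into a *host* heap, go through $j=0,1,\dots$. Append the guest's tournaments of rank $j$ to queue $j$ of the host. While that queue has at least three tournaments, link its two oldest and move the result to queue $j+1$. Stop at the first rank at which the guest is exhausted and no link is made. Update the pointers from there down to rank $0$. For a guest with $\sigma$ cells, this takes $O(1+\log\sigma)$ time, plus $O(1)$ per link.

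### 6.2 The algorithm and its correctness

A node $u\in U$ is *ready* when all tickets of the piece with destination $u$ have been extracted.

> **grow$(U)$**
>
> 1. Sort the tickets in each cell.
> 2. While some unprocessed node $u\in U$ is ready:
>    - Take the heap of the heavy child of $u$ as host, or an empty heap if $u$ has no child.
>    - Absorb the heaps of the light children, and a new heap containing just the cell of $u$.
>    - Extract a ticket. If its destination is $v$, output the arc $(u,v)$.

**Lemma 6.1.** *Every node of $U$ extracts its own ticket.*

*Proof.* Use induction on the processing order. By the hypothesis, a node $u$ is ready exactly when all its children have been processed. At that point its children and their subtree sizes are known.

After the absorptions, the heap holds the tickets anchored in the subtree of $u$, except those owned by proper descendants of $u$. The owner of a ticket is an ancestor of its anchor, so all the remaining owners are ancestors of $u$. One of them is $u$ itself. Heights decrease toward the base, so the ticket of $u$ has the highest destination. ∎

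### 6.3 Running time

For $w\in U$, let $J_w$ be the part of $T[z_w,w]$ that lies on the heavy path of $w$. Set

$$\gamma_w=|J_w|,\qquad A_w=\sum_{u\in J_w}\omega(u).$$

The rest of $T[z_w,w]$ lies in a light subtree of the first node of $J_w$. Therefore

$$\gamma_w\le\lambda_w\le A_w. \tag{3}$$

**Lemma 6.2.** *The extraction at $w$ takes $O(1+\log A_w)$ time.*

*Proof.* Follow the host heap through the steps that process $J_w$. The guests in these steps contain $A_w$ cells in total, including the cell of $z_w$. Let $j=\lfloor\log A_w\rfloor+1$. Then $A_w<2^j$, and every guest tournament has rank less than $j$.

At the start, the host has at most $2(2^j-1)$ cells in ranks below $j$. So fewer than $3\cdot2^j$ cells are ever present in these ranks, and at most two tournaments enter queue $j$. That queue sees at most four tournaments in all, so it makes at most one link.

Hence at most one tournament enters queue $j+1$. It remains the youngest there and is not linked. The cell of $z_w$ is therefore in a tournament of rank at most $j+1$ when $w$ extracts its ticket. ∎

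A single $A_w$ can be much larger than $\gamma_w$. The next lemma shows that this does not matter in the sum.

**Lemma 6.3.** $\displaystyle\sum_{w\in U}\log A_w\le3\sum_{w\in U}\log\gamma_w+18|U|.$

*Proof.* Assign $w$ to a node $u\in J_w$ with the largest $\omega(u)$, so that $A_w\le\gamma_w\,\omega(u)$.

Suppose $k_u$ nodes are assigned to $u$. They are distinct ancestors of $u$, and each such $w$ has $T[u,w]\subseteq J_w$. So the product of their values $\gamma_w$ is at least $k_u!$, and

$$\sum_u\log k_u!\le\sum_w\log\gamma_w .$$

The inequality $x^k/k!\le e^x$, with $x=\sqrt{\omega(u)}$, gives

$$k_u\log\omega(u)\le2\log k_u!+2\sqrt{\omega(u)}\,\log e .$$

Sum over $u$, apply (2), and use $12\log e<18$. ∎

*Proof of Theorem 1.3.* By §4 and §5, the pieces and tickets take $O(N)$ time, plus the time in Lemma 4.4. By Lemma 6.1, running **grow** on all pieces outputs $T$. It remains to bound its cost.

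If $k$ tickets share an anchor, their slacks are distinct positive integers, whose product is at least $k!$. So sorting all cells takes $O(t+\Phi(f))$ time.

Each link reduces the number of tournaments, so there are fewer than $t$ links. By (2), all absorptions take $O(t)$ time. By Lemmas 6.2 and 6.3 and inequality (3), all extractions take $O(t+\Phi(f))$ time. ∎

## 7 Slack versus path decompositions

This section proves Theorem 1.5. We first bound $\Phi$ in terms of heap sizes. Let $I_w$ be the node set of $T[z_w,w]$, and let $h_u$ be the number of nodes $w$ with $u\in I_w$.

**Lemma 7.1.** $\Phi(f)\le2\sum_{u\ne r}\log h_u+2t$.

*Proof.* Go through the nodes from the root outward. Give $w$ the least positive integer $c_w$ not given to a proper ancestor $w'$ with $w\in I_{w'}$. Then $c_w\le h_w$.

If $I_w$ and $I_{w'}$ meet, then one of $w,w'$ is an ancestor of the other, and its set contains the other. So sets with the same number are disjoint, and their sizes sum to at most $t$. Hence

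$$\sum_w\lambda_w/c_w^2\le t\sum_{c\ge1}c^{-2}<2t.$$

The lemma follows from $\log\lambda_w\le2\log c_w+\lambda_w/c_w^2$. ∎

### 7.1 The bound is never larger

We recall what we need from [RS14, §5–8]. Started at $r$, their algorithm cuts $\mathbb M$ into complexes whose original critical points form our pieces, with $r$ added to the first. Orient a complex so that its piece is rising. All vertices created by cuts then lie on boundary minima, and its join tree is the piece with these minima inserted.

For each node $v$ and child $w$, their painting selects a maximum in the subtree of $w$ that has a descending edge path to $v$. The set $H_u$ consists of the ancestors of $u$ for which a maximum in the subtree of $u$ was selected. Their Theorem 8.1, summed over the complexes, states that

$$\sum_u\log|H_u|=O\Big(\sum_{p\in P_{RS}}|p|\log|p|\Big). \tag{4}$$

Let $w$ and its parent $v$ lie in the same piece, and let $x$ be the selected maximum. A descending path from $x$ to $v$ avoids the boundary minima, so it uses only edges of $\mathbb M$. Thus $(x,v)$ is a chord that closes at $w$, and $z_w$ is an ancestor of $x$. Consequently, $u\in I_w$ implies $v\in H_u$.

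The nodes $w$ with $u\in I_w$ have distinct parents, and at most one of them is the head of the piece. So $h_u\le|H_u|+1$. Lemma 7.1 and (4) give the first part of Theorem 1.5.

### 7.2 The bound can be much smaller

Triangulate the grid $\{0,\dots,2k+1\}\times\{-1,0,1\}$ using the diagonals of positive slope, and let $f(x,y)=-3x-y$. The only critical points are the highest and lowest corners. Write $v_j=(j,0)$, and subdivide $2k$ triangles as follows.

- For $1\le j\le k$, insert a pit of height $f(v_j)-\frac12$ in the triangle $v_j,\ v_{j-1},\ (j-1,-1)$.
- For $k<j\le2k$, insert a peak of height $f(v_j)+\frac12$ in the triangle $v_j,\ v_{j+1},\ (j+1,1)$.

Each insertion makes $v_j$ a simple saddle and changes no other Morse degree. So $t=4k+2$ and $N=O(t)$. Adding a low flat outer boundary, as required in [RS14], only replaces the lowest corner by that boundary.

The contour tree is a path from the highest corner through $v_1,\dots,v_{2k}$ to the lowest corner, with one pit or peak attached to each $v_j$. The ends of every arc form a chord, so $\Phi(f)=0$ for every root.

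Now run the algorithm of [RS14]. If it starts at the highest corner, then $v_{k+1},\dots,v_{2k}$ lie in one falling piece. Their only descendant leaf in that piece is the lowest corner. If it starts at a peak, then $v_1,\dots,v_k$ lie in one rising piece. Their only descendant leaf there is the highest corner.

In both cases, $k$ nodes on one path select the same leaf. So $\sum_u\log|H_u|\ge\log((k-1)!)$, and (4) completes the proof of Theorem 1.5. ∎

The 1-skeleton of this terrain also has at least $(2k+2)!$ Cartesian trees: make the middle row highest, followed by the row $y=1$ in any order. This justifies the comparison with [Ber26] in §1.2.

## 8 Lower bound by reordering paths

Let $P$ consist of $\{r\}$ and the heavy paths of all pieces. Take $p=(v_1,\dots,v_k)\in P$, listed toward the root. Deleting the arcs of $p$ breaks $T$ into subtrees $C_1,\dots,C_k$, with $v_i\in C_i$.

An ordering of $p$ is *admissible* if $v_i$ precedes $v_j$ whenever $i<j$ and some chord joins $C_i$ to $C_j$. Let $a_p$ be the number of admissible orderings. To *reorder* $p$, replace its arcs by a path through its nodes in an admissible order, directed in the same sense as before. All other arcs keep their ends.

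**Lemma 8.1.** *Reordering any of the paths in $P$ gives a tree that fits. Every path keeps its first and last nodes.*

*Proof.* A path $p$ lies inside a single subtree $C_i$ of any other path. So reordering $p$ changes neither these node sets nor the admissible orderings of other paths. It therefore suffices to reorder one path in a tree that fits.

A chord within one $C_i$ keeps its span. For a chord between $C_i$ and $C_j$, only the part of the span between $v_i$ and $v_j$ changes. These two nodes keep their relative order, so that part keeps its direction. This proves (F1).

An arc outside $p$ separates the same two node sets as before. It lies in the spans of the same chords, so (F2) still holds for it.

For the arcs of $p$, apply (F2) to the old tree. Each $v_j$ with $j>1$ has a chord to some $C_i$ with $i<j$. Each $v_j$ with $j<k$ has a chord to some $C_i$ with $i>j$. By admissibility, only $v_1$ can come first and only $v_k$ can come last. The spans of these same chords leave $v_j$ through its preceding and following arcs on the new path. This proves (F2). ∎

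**Lemma 8.2.** $\sum_{w\in p}\log\gamma_w\le\log a_p+3|p|$ *for every heavy path $p$.*

*Proof.* The case $k=1$ is trivial. Otherwise set $d_1=d_k=1$, and $d_j=\gamma_{v_{j-1}}$ for $1<j<k$.

We claim that $i\le j-d_j$ whenever a chord joins $C_i$ to $C_j$ with $i<j$. This is clear for $j=k$. For $j<k$, the span contains the arc $v_{j-1}v_j$ but not $v_jv_{j+1}$, so the chord closes at $v_{j-1}$. The anchor of $v_{j-1}$ is then an ancestor of a node in $C_i$. Hence $J_{v_{j-1}}\subseteq\{v_i,\dots,v_{j-1}\}$, which proves the claim.

Consider the box $\prod_j(j-d_j,\,j]$, which lies in $(0,k]^k$. For a point $x$ of the box and any pair $i<j$ as above,

$$x_i\le i\le j-d_j<x_j .$$

So sorting the coordinates of $x$ gives an admissible ordering. Each ordering accounts for volume $k^k/k!\le e^k$ in the cube. Therefore $\prod_jd_j\le a_p\,e^k$.

The two omitted factors satisfy $\gamma_{v_{k-1}}\gamma_{v_k}\le k(k-1)\le2^k$. Take logarithms and use $1+\log e<3$. ∎

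*Proof of Theorem 1.4.* Choose an admissible ordering for each path of $P$. Distinct choices give distinct labeled trees. By Lemmas 8.1 and 2.3, each is the contour tree of a function aligned with $f$. Let $\mathbf F$ contain one such function per tree, with $f$ chosen for $T$. Then $|\mathbf F|=\prod_pa_p$. By (3) and Lemmas 6.3 and 8.2,

$$\Phi(f)\le\sum_w\log A_w\le3\sum_w\log\gamma_w+18t\le3\log|\mathbf F|+27t .$$

Now take any $g\in\mathbf F$, root its tree at $r$, and keep the partition $P$ and the designation of light children. The pieces, the values $\omega(u)$ and the admissible orderings are unchanged. The paths need no longer be heavy. However, the displayed argument uses heaviness only through the bound on $\sum_u\sqrt{\omega(u)}$ in (2), which still holds. So $\Phi(g)$ satisfies the same bound.

Finally, a correct algebraic decision tree sends the members of $\mathbf F$ to distinct leaves. Each test has at most three outcomes, so the average depth of these leaves is at least $\log_3|\mathbf F|$. ∎

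### 8.1 Join trees of graphs

The *Cartesian tree* of a connected graph with distinct vertex heights has the lowest vertex as its root. Its subtrees are the Cartesian trees of the components that remain when this vertex is deleted.

**Corollary 8.3.** *The Cartesian tree of a connected graph with $m$ edges can be computed in $O(m+\log\tau')$ expected time, where $\tau'$ counts only the Cartesian trees consistent with the directions of the edges.*

*Proof.* Form the cone over the graph, with the apex below all other vertices, and let every vertex be a node. The cone is simply connected and has $O(m)$ faces.

Direct the Cartesian tree toward its root, and add an arc from the root to the apex. Every edge joins a vertex to an ancestor, which gives (F1). Every vertex has an edge into each child subtree, and every vertex other than the apex has an edge to the apex. This gives (F2). By Lemma 2.3, this tree is the contour tree. The same holds for every aligned function, so $\tau=\tau'$ and Theorem 1.1 applies. ∎
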